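\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\RSD}{R_{\mathrm{SD}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Group testing and sum-of-squares:\\ a sharp computational-statistical gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Bernoulli group testing with $k=p^{\alpha}$ defective items among $p$, almost all defective items can be identified from $(1+o(1))\log_2\binom pk$ tests. The best known efficient decoder, separate decoding, needs $1/\ln 2\approx1.44$ times as many. The existing evidence that this gap is real concerns a detection problem or particular Markov chains, and applies only to small $\alpha$. We locate the threshold for the sum-of-squares (SoS) hierarchy, for every $\alpha\in(0,1)$ and every Bernoulli design.
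\begin{enumerate}
\item With fewer tests than separate decoding needs, SoS of degree $k/\mathrm{polylog}(p)$ cannot certify that a solution contains even one defective item. This remains true when solutions must also have the correct count of every small connected subgraph. The degree is optimal up to the logarithmic factors.
\item With more tests, the linear constraints of the same program already give approximate recovery.
\item At every rate between $0.544$ and $1$, branch and bound needs $2^{k/\mathrm{polylog}(p)}$ nodes to compute the Smallest Satisfying Set estimator, even with SoS bounds at every node.
\end{enumerate}
\end{abstract}

\section{Introduction}

In group testing \cite{Dorfman} we look for a set $\sigma^*$ of $k$ \emph{defective} items among $p$ by testing pools of items. A test is positive exactly when its pool meets $\sigma^*$. We study the non-adaptive \emph{Bernoulli design}, in which each item joins each of $n$ tests independently with probability $\nu/k$. Throughout, $k=\lfloor p^\alpha\rfloor$ for a fixed $\alpha\in(0,1)$, and the \emph{rate} is $R=\log_2\binom pk/n$. We write a.a.s.\ for ``with probability tending to one as $p\to\infty$''.

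\begin{definition}
A set of items is \emph{satisfying} if it meets every positive test and no negative test. An estimator achieves \emph{approximate recovery} if a.a.s.\ it misclassifies $o(k)$ items.
\end{definition}

No design allows approximate recovery at a rate $R>1$ (see \cite{survey}). Scarlett and Cevher \cite{SC16} showed that the Bernoulli design allows it at every $R<1$. We use their result in the following form.

\begin{theorem}[{\cite[Lemma 2.1 and Corollary 2.6]{IZ}}]\label{thm:IT}
Let $(1-\nu/k)^k=1/2$, and fix $R\in(1/2,1)$ and $\gamma>0$. A.a.s., every satisfying set of size $k$, and every smallest satisfying set, contains at least $\lfloor(1-\gamma)k\rfloor$ defective items.
\end{theorem}

Finding such a set is a Set Cover problem. The best known efficient alternative is \emph{separate decoding} \cite{SC18}, which keeps the items that lie in no negative test and in sufficiently many positive ones. It works at rates below
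\[
\RSD(\nu)=\nu\log_2\frac1{1-\ee^{-\nu}},
\]
and the maximum of this function is $\RSD(\ln 2)=\ln 2$. This leaves the question raised in \cite[Open Problem 3]{survey} and studied by Iliopoulos and Zadik \cite{IZ}:

\medskip
\emph{Can approximate recovery be achieved efficiently at rates between $\ln 2$ and $1$?}
\medskip

A first moment calculation and simulations in \cite{IZ} suggested that local search does so. Two later papers point the other way. Coja-Oghlan, Gebhard, Hahn-Klimroth, Wein and Zadik \cite{CGHWZ} found the low-degree threshold of an associated detection problem, which indicates a gap when $\alpha$ is small. Lovig and Zadik \cite{LZ} proved, again for small $\alpha$, that the landscape has an overlap gap that traps low-temperature Markov chains.

Neither result addresses convex relaxations, which are the usual way to attack the Set Cover formulation \cite{MM,survey}. The linear relaxation has been analyzed for exact recovery \cite{Aldridge} and on random hitting set instances \cite{ADG}. The sum-of-squares (SoS) hierarchy strengthens it and captures spectral methods. We know of no published SoS lower bound for this model.

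We show that the threshold of SoS is exactly $\RSD(\nu)$, at every sparsity and up to nearly the degree at which SoS becomes exhaustive search. This is an unconditional statement about the hierarchy. It does not rule out all polynomial-time algorithms.

\section{Contributions}

We describe the results informally here and state them precisely in Appendix~\ref{app:formal}.

\subsection{The sum-of-squares threshold}

A lower bound for a relaxation is convincing only if the relaxation is told what the defective set looks like. For instance, separate decoding uses the number of tests containing a typical defective item, and spectral methods use how often two defective items share a test. We therefore follow the Local Statistics framework of Banks, Mohanty and Raghavendra \cite{BMR}. Our program asks for a satisfying set of size $k$ whose incidence graph with the tests contains the right number of copies of every small connected graph, up to an error $k/\mathrm{polylog}(p)$.

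\begin{theorem}[Informal Statement]
If $R>\RSD(\nu)$, then a.a.s.\ the SoS relaxation of degree $k/\mathrm{polylog}(p)$ has a solution that gives weight zero to every defective item. If $R<\RSD(\nu)$, then a.a.s.\ every solution of the linear relaxation puts weight $(1-o(1))k$ on the defective items.
\end{theorem}

For $\ln2<R<1$, Theorem~\ref{thm:IT} says that every true solution is close to $\sigma^*$. So in this range recovery is possible, but SoS cannot prove it.

We now outline the proof of the lower bound. When $R>\RSD(\nu)$, there are polynomially many more than $k$ non-defective items that individually look defective. We pick $kq$ of them, with $q$ polylogarithmic, and build a pseudo-distribution that selects one in $q$.

The standard tool is the SoS lower bound for constraints that support pairwise independent distributions \cite{BCK,KMOW}. It does not apply directly. Call the number of selected items in a test its \emph{load}. Pairwise independence forces a load $L$ to satisfy $\ex L(L-1)\approx(\ex L)^2$. The true loads of positive tests have $\ex L(L-1)\approx(1-\ee^{-\nu})(\ex L)^2$, so the simplest quadratic statistic would be wrong by a constant factor. We proceed in three steps.
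\begin{enumerate}
\item We make up the missing variance with rare \emph{heavy} tests of large load. All other tests follow almost the true load distribution.
\item We deselect the items in heavy tests and cover the damage with spare items. This changes $o(k)$ items by a local rule, and it restores the true statistics.
\item We prove a concentration inequality for the pseudo-distribution. It turns subgraph counts that are right on average into constraints that hold in the SoS sense.
\end{enumerate}

Step 3 needs the inner structure of the pseudo-distribution. We therefore include a short proof of the pairwise case of the theorem of Kothari, Mori, O'Donnell and Witmer \cite{KMOW}. It uses the local orthogonalization of \cite{BCK,KMOW}, organized by a submodular predimension in the style of Hrushovski \cite{Hru}. To select exactly $k$ items we bundle tests into groups, an idea used for global constraints by Kothari, O'Donnell and Schramm \cite{KOS}.

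\subsection{The Smallest Satisfying Set estimator via branch and bound}

The Smallest Satisfying Set (SSS) estimator is statistically optimal and does not need to know $k$. It is commonly computed by branch and bound. Our construction shows that this takes exponential time, already at rates where separate decoding succeeds.

\begin{theorem}[Informal Statement]
Let $\nu\approx\ln2$ and $0.544\le R<1$. A.a.s.\ every branch and bound tree that solves the SSS problem by branching on items has $2^{k/\mathrm{polylog}(p)}$ leaves.
\end{theorem}

\appendix

\section{Organization of the appendices}

Appendix~\ref{app:formal} states the results. Appendix~\ref{app:main} derives them from Proposition~\ref{prop:cover}, a statement about random set systems. Appendix~\ref{app:boxes} develops the SoS tools, and Appendix~\ref{app:cover} proves the proposition. Routine estimates are deferred to Appendix~\ref{app:omitted}.

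\section{Formal statement of results}\label{app:formal}

\subsection{The model}

We let $p\to\infty$ with $k=\lfloor p^\alpha\rfloor$, and assume that $\nu$ and $R$ converge to positive constants. Conditions on $\nu$ and $R$ refer to these limits. Let $\theta^*\in\{0,1\}^p$ be the indicator vector of $\sigma^*$, and put
\[
\Lg=\ln p,\qquad \Delta=\nu n/k=\Theta(\Lg),\qquad \beta=1-(1-\nu/k)^k .
\]
The \emph{degree} of an item is the number of tests containing it. We write $(y)_j=y(y-1)\cdots(y-j+1)$.

A \emph{pattern} $F$ is a connected bipartite graph with $a$ item-vertices, $b$ test-vertices and $e\ge1$ edges. An \emph{embedding} $\phi$ maps these vertices injectively to items and tests, and maps edges to incidences. For $x\in\{0,1\}^p$ let
\[
N_F(x)=\sum_{\phi}\ \prod_{i\text{ item-vertex of }F}x_{\phi(i)},\qquad
\overline N_F=\ex N_F(\theta^*)=(k)_a(n)_b(\nu/k)^e .
\]
For a fixed integer $A\ge3$, the program $\mathcal P_A$ over $x\in\{0,1\}^p$ is
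\begin{align}
&x_i=0\ \text{ if $i$ is in a negative test},\qquad \sum_{i\in t}x_i\ge1\ \text{ for each positive test $t$},\label{eq:sat}\\
&\sum_ix_i=k,\qquad |N_F(x)-\overline N_F|\le k\Lg^{-A}\ \text{ for each pattern $F$ with at most $A$ vertices}.\notag
\end{align}
An absolute value bound stands for two inequalities. The program depends only on the observed data and the model parameters.

A function on a product space has \emph{degree} at most $D$ if it is a sum of functions that each depend on at most $D$ coordinates.

\begin{definition}
A \emph{pseudo-expectation of degree $D$} is a linear functional $\pE$ on the functions of degree at most $D$ on $\{0,1\}^p$, with $\pE1=1$ and $\pE s^2\ge0$ whenever $2\deg s\le D$. It \emph{satisfies} $g\ge0$ if $\pE[gs^2]\ge0$ whenever $\deg g+2\deg s\le D$. It satisfies $g=0$ if $\pE[gh]=0$ whenever $\deg g+\deg h\le D$.
\end{definition}

The degree-$D$ SoS relaxation of a program consists of the pseudo-expectations that satisfy its constraints. It is a semidefinite program of size $p^{O(D)}$.

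\subsection{The sum-of-squares threshold}

\begin{theorem}\label{thm:lower}
Let $R>\RSD(\nu)$. For every $A\ge3$ there is a constant $C$ such that a.a.s.\ some pseudo-expectation of degree $k/\Lg^C$ satisfies $\mathcal P_A$ together with the constraints $x_i=0$ for all $i\in\sigma^*$.
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $R<\RSD(\nu)$ and $A\ge3$. A.a.s.\ $\theta^*$ is feasible for $\mathcal P_A$, and every $x\in[0,1]^p$ that obeys the linear constraints of $\mathcal P_A$ has $\|x-\theta^*\|_1=O(k/\Lg)$. In particular, rounding $x$ at $1/2$ achieves approximate recovery.
\end{theorem}

\begin{remark}
The degree in Theorem~\ref{thm:lower} is optimal up to the factor $\Lg^C$. Suppose $\pE$ has degree $2k+4$ and satisfies $\mathcal P_A$, and write $x_S=\prod_{i\in S}x_i$. The identities $\pE[x_S(\sum_ix_i-k)]=0$ show that $\pE x_S=0$ for $|S|=k+1$. They also show that $\pE x_i$ is the probability of $i\in T$ under the distribution $\Pr[T]=\pE x_T$ on $k$-sets. By \eqref{eq:sat}, this distribution is supported on satisfying sets. In the setting of Theorem~\ref{thm:IT} it follows that $\pE\sum_{i\in\sigma^*}x_i=(1-o(1))k$.
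\end{remark}

\subsection{Branch and bound}

Let $\mathrm{OPT}$ be the size of a smallest satisfying set. A \emph{degree-$D$ branching proof} is a binary tree in which each inner node fixes some variable to $0$ on one side and to $1$ on the other. At each leaf, no pseudo-expectation of degree $D$ may satisfy \eqref{eq:sat}, the inequality $\sum_ix_i\le\mathrm{OPT}-1$ and the fixings on the path. A completed branch and bound run that branches on variables, and uses linear programming or degree-$D$ SoS bounds, produces such a tree (with $D=2$ in the linear case).

\begin{theorem}\label{thm:bb}
Let $(1-\nu/k)^k=1/2$ and $R_0<R<1$, where
\[
R_0=1-\frac{1+\ln\ln2}{2\ln2}=0.5430\ldots
\]
There is a constant $C$ such that a.a.s., with $D=\lfloor k/\Lg^C\rfloor$, every degree-$D$ branching proof has at least $2^D$ leaves.
\end{theorem}

\section{Proofs of Theorems \ref{thm:lower}, \ref{thm:upper} and \ref{thm:bb}}\label{app:main}

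We use two elementary lemmas, proved in Appendix~\ref{app:omitted}. Let $m$ be the number of positive tests. A \emph{decoy} is a non-defective item that lies in no negative test.

\begin{lemma}\label{lem:truth}
Fix a pattern $F$. A.a.s.\ $N_F(\theta^*)=\overline N_F+O(k^{2/3})$ and $m=\beta n+O(k^{2/3})$, every test contains at most $\Lg$ defective items, and every defective item has degree $O(\Lg)$. Moreover $\overline N_F=(1+O(1/k))\,k\Delta^b\nu^{a-1}$ if $F$ is a tree, and $\overline N_F\le\Lg^{O(1)}$ otherwise.
\end{lemma}

\begin{lemma}\label{lem:decoy}
Condition on the tests of the defective items, and suppose $m=(\beta+o(1))n$. Let $d=y\Delta$ be an integer, with $y$ in a fixed compact subset of $(0,\infty)$. The number of decoys of degree $d$ is binomial with mean
\[
k\,(p/k)^{1-\rho(y)/R+o(1)},\qquad\text{where}\quad\rho(y)=\frac{\nu}{\ln2}\Big(1-y+y\ln\frac y\beta\Big).
\]
Given the decoys and their degrees, their sets of tests are independent uniformly random subsets of the positive tests of the given sizes.
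\end{lemma}

Note that $\rho(1)\to\RSD(\nu)$. The main work is in the next statement, in which sets play the role of items and the elements of $[m]$ play the role of tests.

\begin{proposition}\label{prop:cover}
Fix $\epsilon\in(0,1)$ and $A\ge3$. There is a constant $C$ for which the following holds. Let $p^\epsilon\le k\le p$, let $d_1,\dots,d_k\in[\epsilon\Lg,\Lg/\epsilon]$ and $m$ be integers, and let $\pi$ be a distribution on $\{1,\dots,\lfloor\Lg\rfloor\}$. Put $D_j=\sum_v(d_v)_j$, $M_j=\ex_{L\sim\pi}(L)_j$ and $\mu=M_1$. Assume that
\begin{equation}\label{eq:hyp}
1+\epsilon\le\mu\le1/\epsilon,\qquad M_2\le\mu^2-\epsilon,\qquad|\mu-D_1/m|\le p^{-\epsilon}.
\end{equation}
Take independent uniformly random subsets of $[m]$, at least $k\Lg^C$ of each size that occurs among the $d_v$, with one Boolean variable for each. A.a.s.\ some pseudo-expectation of degree $k/\Lg^C$ satisfies
\[
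\sum_Ix_I=k,\qquad\sum_{I\ni t}x_I\ge1\ \ (t\in[m]),\qquad|N_F(x)-\Theta_F|\le k\Lg^{-A}
\]
for all patterns $F$ with at most $A$ vertices. Here $\Theta_F=0$ if $F$ has a cycle, and otherwise
\[
\Theta_F=m\prod_{i\text{ item-vertex}}\frac{D_{\deg i}}m\prod_{u\text{ test-vertex}}\frac{M_{\deg u}}{\mu^{\deg u}} .
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm:lower}}

Choose $\gamma\in(0,1)$ so that $\rho$ is bounded away from $R$ from below on $[1-\gamma,1+\gamma]$. Condition on the tests of the defective items. Let $d_v$ be the degree of the $v$-th defective item if this lies in $[(1-\gamma)\Delta,(1+\gamma)\Delta]$, and let $d_v=\lfloor\Delta\rfloor$ otherwise. By the Chernoff and Markov inequalities, a.a.s.\ the second case occurs at most $kp^{-\Omega(1)}$ times. Let $\pi$ be the empirical distribution of the number of defective items in a positive test.

Applying Lemma~\ref{lem:truth} to stars gives, for each fixed $j\ge1$,
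\[
D_j\approx k\Delta^j,\qquad m\approx\beta n,\qquad M_j\approx\nu^j/\beta,
\]
where $\approx$ hides a factor $1+O(p^{-c})$ for some $c>0$. Thus $\mu\approx D_1/m\approx\nu/\beta$, which is bounded away from $1$ from above, and $M_2\approx\beta\mu^2$. So \eqref{eq:hyp} holds for small $\epsilon$. For a tree we have $e=a+b-1$, and hence
\[
\Theta_F\approx m\,(k/m)^a\Delta^{e}\beta^{e-b}\approx k\Delta^b\nu^{a-1}.
\]
Therefore $|\Theta_F-\overline N_F|\le kp^{-\Omega(1)}$ for every pattern.

By Lemma~\ref{lem:decoy}, a.a.s.\ there are $kp^{\Omega(1)}$ decoys of each degree in $[(1-\gamma)\Delta,(1+\gamma)\Delta]$. Apply Proposition~\ref{prop:cover} to these decoys, with $A+1$ in place of $A$, and set all other variables to zero. The resulting pseudo-expectation satisfies $\mathcal P_A$ and vanishes on $\sigma^*$. \qed

\subsection{Proof of Theorem \ref{thm:upper}}

Feasibility of $\theta^*$ follows from Lemma~\ref{lem:truth}. Choose $\gamma\in(0,1)$ so that $\rho$ is bounded away from $R$ from above on $[1-\gamma,1+\gamma]$. By Lemma~\ref{lem:decoy} and Markov's inequality, a.a.s.\ at most $kp^{-\Omega(1)}$ decoys have degree within $\gamma\Delta$ of $\Delta$.

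The patterns with one item-vertex and one or two test-vertices give linear constraints on $\sum_ix_i\deg i$ and $\sum_ix_i(\deg i)_2$. Together with $\sum_ix_i=k$ they imply $\sum_ix_i(\deg i-\Delta)^2\le2k\Delta$. So the items whose degree is not within $\gamma\Delta$ of $\Delta$ have total weight at most $2k/(\gamma^2\Delta)$. Hence $\sum_{i\notin\sigma^*}x_i=O(k/\Lg)$, and this sum equals $\frac12\|x-\theta^*\|_1$. \qed

\subsection{Proof of Theorem \ref{thm:bb}}

Here $\beta=1/2$ and $\rho(\beta/\nu)\to R_0$. For a small constant $\gamma>0$ put $k'=\lfloor(1-\gamma)k\rfloor$ and $d=\lceil(1+\gamma)m/k'\rceil$. Then $d/\Delta\to\frac{1+\gamma}{1-\gamma}\cdot\frac1{2\ln2}$, so by Lemma~\ref{lem:decoy} there are a.a.s.\ $kp^{\Omega(1)}$ decoys of degree $d$.

Apply Proposition~\ref{prop:cover} with $k'$ in place of $k$, all $d_v=d$, and $\pi$ the distribution on $\{1,2\}$ with mean $\mu=k'd/m$. This is allowed because $\mu\to1+\gamma$ and $\mu^2-M_2=(\mu-1)^2+1$. We obtain, for a suitable $C$, a pseudo-expectation $\pE$ of degree $4D$ that satisfies \eqref{eq:sat} and $\sum_ix_i=k'$. By Theorem~\ref{thm:IT}, $k'\le\mathrm{OPT}-1$.

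The rest is a delayer argument as in \cite{PI}. Suppose that a degree-$D$ branching proof has fewer than $2^D$ leaves. Walk down from the root while keeping a product $w$ of literals with $\pE w>0$, starting from $w=1$. At a node that branches on $x_i$:
\begin{itemize}
\item if $\pE[wx_i]=0$, follow $x_i=0$ and leave $w$ unchanged;
\item if $\pE[w(1-x_i)]=0$, follow $x_i=1$ and leave $w$ unchanged;
\item otherwise follow the child with fewer leaves, and multiply $w$ by the literal made true.
\end{itemize}
The last case halves the number of leaves, so $\deg w<D$ throughout.

At the leaf reached, put $\pE'h=\pE[wh]/\pE w$. Since $w=w^2$, this is a pseudo-expectation of degree $D$ satisfying \eqref{eq:sat} and $\sum_ix_i=k'$. If a literal $\ell$ is made false on the path, then $\pE[(w'\ell)^2]=0$ for some subproduct $w'$ of $w$. By Cauchy--Schwarz, $\pE[w\ell h]=0$ whenever $\deg h\le D$. So $\pE'$ satisfies the fixings too, a contradiction. \qed

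\section{Pseudo-expectations for sparse box systems}\label{app:boxes}

A \emph{box system} has variables $z_v\in[q]$ for $v\in V$, and a family of \emph{boxes}. A box $f$ has a scope $N(f)\subseteq V$ with $3\le|N(f)|\le K$. It also has a probability density $\omega_f$, relative to the uniform distribution on $[q]^{N(f)}$, under which any two variables are uniform on $[q]^2$. The box is \emph{satisfied} when $\omega_f(z)>0$.

Let $\kappa\ge20K$ be an integer. The system is \emph{$\kappa$-sparse} if every family $\mathcal F$ of at most $\kappa$ boxes obeys
\begin{equation}\label{eq:sparse}
\sum_{f\in\mathcal F}|N(f)|-\Big|\bigcup_{f\in\mathcal F}N(f)\Big|\le\frac54|\mathcal F| .
\end{equation}
We assume this throughout the appendix, and put $\kappa_0=\lfloor\kappa/(20K)\rfloor$ and $\kappa_1=\lfloor\kappa_0/(10K)\rfloor$.

\subsection{Closed sets}

For $U\subseteq V$ define
\[
\delta(U)=|U|-\sum_f\max\{|N(f)\cap U|-\tfrac32,\,0\}.
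\]
Each term of the sum is a convex function of $|N(f)\cap U|$, so $\delta$ is submodular. Call $U$ \emph{small} if $|U|\le\kappa/2$. Call it \emph{closed} if $|U|\le\kappa/4$ and $\delta(U')>\delta(U)$ for every small $U'\supsetneq U$. The \emph{components} of a closed set are those of the hypergraph formed by the scopes contained in it.

\begin{lemma}\label{lem:closure}
\begin{enumerate}[(a)]
\item If $U$ is small, at most $4\delta(U)$ boxes have two or more variables in $U$, and $|U|\le5K\delta(U)$. In particular, $\emptyset$ is closed.
\item Every $S$ with $|S|\le\kappa_0$ has a smallest closed superset $\cl(S)$. It minimizes $\delta$ among the small supersets of $S$, and $|\cl(S)|\le5K|S|$.
\item A box with two variables in a closed set has its whole scope in that set.
\item Let $S$ be the union of the scopes of a family $\mathcal F$, with $|S|\le\kappa_0$. If a component of $\cl(S)$ contains $j$ boxes of $\mathcal F$, then $j\ge1$ and it contains at most $6j$ boxes.
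\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left side of \eqref{eq:sparse} is at least $\sum_{f\in\mathcal F}|N(f)\cap U|-|U|$. Let $\ell$ be the number of boxes with two or more variables in $U$. If $\ell\ge\kappa$, then $\kappa$ of them give $2\kappa-|U|\le5\kappa/4$, which is impossible. So \eqref{eq:sparse} applies to all of them, and $\delta(U)\ge\frac32\ell-\frac54\ell$. Also $|U|\le\delta(U)+K\ell\le5K\delta(U)$.

(b) A minimizer of $\delta$ among the small supersets of $S$ has $\delta\le|S|$, and hence size at most $5K|S|\le\kappa/4$. The union of two minimizers is therefore small, and by submodularity it is a minimizer. Let $\cl(S)$ be the largest minimizer, which is closed. If $U\supseteq S$ is closed, then
\[
\delta(U\cup\cl(S))\le\delta(U)+\delta(\cl(S))-\delta(U\cap\cl(S))\le\delta(U),
\]
so $\cl(S)\subseteq U$.

(c) Adding a further variable of such a box does not increase $\delta$.

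(d) By (c), $\delta$ is additive over the components $U_i$, and also over subsets of them. Replacing $U_i$ by $U_i\cap S$ cannot decrease $\delta$, by (b). So $\delta(U_i)\le\delta(U_i\cap S)\le\frac32j$, because $U_i\cap S$ is a union of $j$ scopes. Now apply (a).
\end{proof}

For closed $U$ let $\omega_U=\prod_{N(f)\subseteq U}\omega_f$.

\begin{lemma}\label{lem:key}
Let $U\subseteq U'$ be closed, and let $h$ depend only on the variables in $T\subseteq U'$. Let $h^U$ be the uniform average, over the variables outside $U$, of $h\prod_f\omega_f$. Here the product is over the boxes contained in $U'$ but not in $U$. Then $h^U=h$ if $T\subseteq U$, and $\deg h^U<|T|$ otherwise.
\end{lemma}

\begin{proof}
By pairwise uniformity, the Efron--Stein expansion of $\omega_f$ is $1+\sum_{|E|\ge3}\omega_{f,E}$. Here $\omega_{f,E}$ depends on $E\subseteq N(f)$ and averages to zero in each variable of $E$. Expand the product. The term $1$ contributes a function of $T\cap U$, which equals $h$ if $T\subseteq U$.

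Any other term chooses $\ell\ge1$ boxes and a set $E_f$ in each. Put
\[
Y=\bigcup_fE_f\setminus U,\qquad j=\sum_f|E_f|\ge3\ell,\qquad j_0=\sum_f|E_f\cap U|,\qquad t=|T\setminus U|.
\]
The term averages to zero unless each variable of $Y\setminus T$ lies in at least two of the $E_f$. So we may assume $j-j_0\ge2|Y|-t$. By Lemma~\ref{lem:closure}(c), each chosen box has at most one variable in $U$, and so $Y\neq\emptyset$. As $U$ is closed,
\[
0<\delta(U\cup Y)-\delta(U)\le|Y|-j+\tfrac32\ell\le\frac{j-j_0+t}2-j+\frac j2=\frac{t-j_0}2 .
\]
Thus $j_0<t$, which is impossible if $T\subseteq U$. Otherwise the term depends on at most $j_0+|T\cap U|<|T|$ variables.
\end{proof}

Taking $U=\emptyset$ and $h=1$ shows that each $\omega_{U'}$ is a probability density. Write $\ex_{U'}$ for expectation under it. The case $T\subseteq U$ shows that $\omega_{U'}$ has marginal $\omega_U$.

\subsection{Positivity}

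Fix a basis of the functions on $[q]$ that contains the constant $1$, and let $\chi$ range over the product basis. Define $\pE_0\chi=\ex_{\cl(S)}\chi$ when $\chi$ has support $S$ of size at most $\kappa_0$, and extend linearly. By consistency of the marginals, $\pE_0h=\ex_Uh$ whenever $U$ is closed and $h$ is a function of $z_U$ of degree at most $\kappa_0$.

Now let $U$ be closed, let $h$ depend only on $T$, and suppose $|U|,|T|\le\kappa_0/2$. Lemma~\ref{lem:key} with $U'=\cl(U\cup T)$ gives
\begin{equation}\label{eq:cond}
\pE_0[gh]=\ex_U[g\,h^U]\qquad\text{for every function $g$ of $z_U$.}
\end{equation}

\begin{lemma}[cf.\ \cite{KMOW}]\label{lem:psd}
If $\deg s\le\kappa_1$, then $\pE_0s^2\ge0$.
\end{lemma}

\begin{proof}
Let $\chi$ have support $S$ of size $j\le\kappa_1$, and let $U=\cl(S)$. Subtract from $\chi$ its projection in $L^2(\omega_U)$ on the functions of $z_U$ of degree less than $j$, using a representative of such degree. Call the result $y_\chi$. The $y_\chi$ span the functions of degree at most $\kappa_1$.

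Let $\chi'$ have support $T$. By \eqref{eq:cond} and Lemma~\ref{lem:key}, $\pE_0[y_\chi\chi']=0$ if $|T|<j$, and also if $|T|=j$ and $T\not\subseteq\cl(S)$. By symmetry, $\pE_0[y_\chi y_{\chi'}]=0$ unless $|S|=|T|$, $T\subseteq\cl(S)$ and $S\subseteq\cl(T)$. The last two conditions say that $\cl(S)=\cl(T)$. So the matrix $(\pE_0[y_\chi y_{\chi'}])$ is block diagonal, and each block is a Gram matrix in some $L^2(\omega_U)$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $G$ depend on a set of at most $\kappa_1/2$ variables that contains $N(f)$. If $G\ge0$ whenever $f$ is satisfied, then $\pE_0[Gs^2]\ge0$ for $\deg s\le\kappa_1/2$. If $G=0$ whenever $f$ is satisfied, then $\pE_0[Gh]=0$ for $\deg h\le\kappa_1$. The first conclusion also holds, with no box involved, if $G\ge0$ everywhere.
\end{lemma}

\begin{proof}
The second claim holds because $\omega_f$ is a factor of $\omega_U$ for each closed $U\supseteq N(f)$. For the first, it lets us replace $G$ by $\max\{G,0\}$. This is the square of a function of the same variables, so Lemma~\ref{lem:psd} applies.
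\end{proof}

\subsection{Concentration}

Call two boxes \emph{adjacent} if their scopes meet, so that each box is adjacent to itself.

\begin{lemma}\label{lem:conc}
Let $p^{\Omega(1)}\le k\le p$, $\kappa\ge k/\Lg^{O(1)}$, $K,\Lambda\le\Lg^{O(1)}$, $b=O(1)$ and $|\mathcal I|\le k\Lg^{O(1)}$. For $i\in\mathcal I$ let $g_i$ take values in $[0,1]$ and depend only on the scopes of a connected nonempty family $\mathcal F_i$ of at most $b$ boxes. Suppose each box is adjacent to at most $\Lambda$ boxes and belongs to at most $\Lambda$ of the $\mathcal F_i$. For every fixed $A$ there is $C$ such that, for large $p$ and all $s$ of degree at most $D=k/\Lg^C$,
\[
\Big|\pE_0\Big[s^2\sum_{i\in\mathcal I}(g_i-\pE_0g_i)\Big]\Big|\le k\Lg^{-A}\,\pE_0s^2 .
\]
\end{lemma}

\begin{proof}
Put $Z=\pE_0s^2$ and $\hat g_i=g_i-\pE_0g_i$. Lemma~\ref{lem:local} gives $|\pE_0[s^2\hat g_i]|\le Z$. So we may assume that $\tau:=k\Lg^{-A}/(5|\mathcal I|)$ is less than $1$. By symmetry it suffices to prove the upper bound.

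Let $\Gamma=36b\Lambda^{12b+1}$. Choose $\lambda=\Lg^{-O(1)}$ so that $2\lambda\Gamma^2\le\tau$ and $r:=\lambda|\mathcal I|$ satisfies $20bK^2r\le\kappa_1$. Sample each index independently with probability $\lambda$. When at most $2r$ indices are sampled, let $U$ be the closure of the union of the scopes in their families. Then $|U|\le\kappa_1/2$. Call a sampled index \emph{lonely} if its component of $U$ contains the family of no other sampled index.

\emph{Most sampled indices are lonely.} Suppose the component of $i$ contains $u\ge2$ sampled families. By Lemma~\ref{lem:closure}(d) it is a connected family of at most $6bu$ boxes. Traversing a spanning tree shows that at most $\Lambda^{12bu}$ such families contain a given box. In each of them there are at most $\binom{6bu\Lambda}{u-1}\le(36b\Lambda)^u$ choices for the other indices. So, given that $i$ is sampled, it fails to be lonely with probability at most $\sum_{u\ge2}\Gamma^u\lambda^{u-1}\le\tau$.

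\emph{The lonely indices contribute little.} Applying \eqref{eq:cond} to each summand of $s^2$ gives a function $\varphi$ of $z_U$, of degree at most $2D$, with $\pE_0[gs^2]=\ex_U[g\varphi]$ for all functions $g$ of $z_U$. Taking $g$ to be an indicator and using Lemma~\ref{lem:psd}, we see that $\varphi\ge0$ on the support of $\omega_U$.

Draw $z_U$ from $\omega_U$. Then, for each lonely $i$ independently, draw a sign $y_i\in\{\pm1\}$ with mean $\hat g_i(z)$. The components of $U$ are independent under $\omega_U$, so the vector $y$ is uniform on a cube of dimension at most $2r$. The function $\psi(y)=\ex[\varphi\mid y]$ is nonnegative, has mean $Z$ and has degree at most $2D$. Each of its Fourier coefficients is at most $Z$ in absolute value, so $\psi\le(2r+1)^{2D}Z$. By Hoeffding's inequality,
\[
\pE_0\Big[s^2\sum_{i\text{ lonely}}\hat g_i\Big]=\ex\Big[\psi\sum_iy_i\Big]\le\tau rZ+2r(2r+1)^{2D}\ee^{-\tau^2r/4}Z\le2\tau rZ
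\]
if $C$ is large enough.

More than $2r$ indices are sampled with probability at most $\ee^{-r/3}$. Averaging over the sample,
\[
\lambda\,\pE_0\Big[s^2\sum_{i\in\mathcal I}\hat g_i\Big]\le\big(2\tau r+\tau r+|\mathcal I|\ee^{-r/3}\big)Z\le5\tau rZ .
\]
Dividing by $\lambda$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:cover}}\label{app:cover}

Implicit constants may depend on $\epsilon$ and $A$. By \eqref{eq:hyp}, $m=\Theta(k\Lg)$. Put
\[
B=\lceil\Lg^{6A+6}\rceil,\qquad\eta=B^{-1/2},\qquad q=B^2,\qquad k_1=k-\lceil k\Lg^3/B\rceil,
\]
and let $Q$ be a prime in $[B^5,2B^5]$. Split the tests $[m]$ into groups $T_f$ of size $Q$, the last possibly smaller. There will be one box $f$ for each group.

\subsection{The variables and the scopes}

For each $v\le k_1$ take $q$ of the random sets, $I_{v,1},\dots,I_{v,q}$, of size $d_v$. Call $v$ \emph{good} if these sets are disjoint and their union meets each group at most once. Let $V$ be the set of good $v$, and call the sets $I_{v,w}$ with $v\in V$ the \emph{main} sets. The scope $N(f)$ consists of the $v\in V$ for which some $I_{v,w}$ meets $T_f$. Let $r_t$ be the number of main sets containing the test $t$.

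We also reserve some sets of size $d_1$: a \emph{spare} $J_t\ni t$ for each test $t$, and $k$ \emph{fillers}. All these sets are distinct members of the random family.

\begin{lemma}\label{lem:typical}
A.a.s.\ the reserve can be chosen and the following statements hold.
\begin{enumerate}[(a)]
\item $|V|\ge k_1-\sqrt k$.
\item For all tests $t$ and $1\le j\le A$, we have $\sum_{\text{main }I\ni t}(|I|-1)_{j-1}=(1+o(\eta))\,qD_j/m$. In particular, $r_t=(1+o(\eta))\mu q$.
\item Every test lies in $O(\Lg)$ spares and fillers.
\item The scopes satisfy \eqref{eq:sparse} for some $\kappa\ge k/\Lg^{O(1)}$.
\item The bipartite graph of variables and boxes has at most $\sqrt k$ cycles through $6A$ or fewer boxes.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:omitted}. From now on we fix an outcome with these properties. Each set, test, variable and box is then incident to at most $\Lg^{O(1)}$ others.

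For $z\in[q]^V$, the \emph{chosen} sets are the $I_{v,z_v}$. Let $L_t(z)$ be the number of chosen sets containing $t$. The test is \emph{heavy} if $L_t(z)>\Lg$, and \emph{light} otherwise.

\subsection{The box distributions}

\begin{lemma}\label{lem:box}
There are pairwise uniform densities $\omega_f$ with the following properties.
\begin{enumerate}[(a)]
\item If $f$ is satisfied, then $L_t\in[1,\Lg]\cup\{B\}$ for all $t\in T_f$, and $O(Q/B^2)$ of these tests are heavy.
\item Let $t\in T_f$ and $1\le j\le A$. Under $\omega_f$, the probability that $t$ is light and that $j$ given main sets through $t$ are all chosen is $q^{-j}\big(M_j\mu^{-j}+O(\eta\Lg^j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The law of one load.} Let $H=\lceil2/\epsilon\rceil\ge2\mu$. Let $P_t$ give weight $1-\eta$ to $\pi$, and weights $\lambda_1,\lambda_H,\lambda_B$, with sum $\eta$, to the points $1,H,B$. We want
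\begin{equation}\label{eq:moments}
\ex_{P_t}L=r_t/q,\qquad\ex_{P_t}(L)_2=(r_t)_2/q^2 .
\end{equation}
By Lemma~\ref{lem:typical}(b), these equations read
\begin{align*}
(H-1)\lambda_H+(B-1)\lambda_B&=\eta(\mu-1+o(1)),\\
H(H-1)\lambda_H+B(B-1)\lambda_B&=\mu^2-M_2+o(1).
\end{align*}
Subtract $H$ times the first from the second. Since $\mu^2-M_2\ge\epsilon$, this gives $\lambda_B>0$ and $\lambda_B=\Theta(B^{-2})$. As $1/B=o(\eta)$, the first equation then gives $0<\lambda_H\le(\frac12+o(1))\eta$. Hence $\lambda_1>0$, and $P_t$ is a probability distribution.

\emph{The loads in a group.} Identify $T_f$ with a subset of $\mathbb F_Q$. Draw $y_1,y_2\in\mathbb F_Q$ and $\zeta_t\in[0,1)$ uniformly and independently, and put
\[
\xi_t=\frac{\big((t^2+y_1t+y_2)\bmod Q\big)+\zeta_t}{Q}.
\]
The $\xi_t$ are uniform on $[0,1)$ and pairwise independent. Let $L_t$ be the $\xi_t$-quantile of $P_t$.

The P\'olya--Vinogradov inequality \cite{Dav} says that the Legendre symbol modulo $Q$ sums to $O(\sqrt Q\ln Q)$ over any interval. By completing the square, for \emph{every} $y_1,y_2$ the quadratic takes values in a given interval of $\ell$ residues at most $\ell+O(\sqrt Q\ln Q)$ times. The value $L_t=B$ requires $\xi_t\ge1-O(B^{-2})$, and $\sqrt Q\ln Q=o(Q/B^2)$. This gives (a).

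\emph{The variables.} Given the loads, choose independently for each $t$ a uniformly random collection of $L_t$ of the $r_t$ main sets through $t$. Set $z_v=w$ if $I_{v,w}$ is in the collection. If $I_{v,w}\ni t$ is not, draw $z_v$ uniformly from $[q]\setminus\{w\}$. By goodness, this assigns each variable of $N(f)$ exactly once.

Variables that belong to the same test are pairwise uniform by \eqref{eq:moments}. Variables that belong to different tests are independent because their loads are. Finally, the probability in (b) equals $\ex_{P_t}[(L)_j\mathbf 1_{L\le\Lg}]/(r_t)_j$. The numerator is $M_j+O(\eta\Lg^j)$, with $M_j\le\Lg^j$, and the denominator is $(1+O(\eta))(\mu q)^j$.
\end{proof}

Let $\pE_0$ be the functional of Appendix~\ref{app:boxes} for this box system.

\subsection{The repair}

We now turn each $z$ into a selection $x=\Phi(z)$ of sets. Split $k-|V|$ as evenly as possible into integers $u_f$, one for each box. Then $u_f=\Theta(\Lg^2Q/B)$. Give the box $f$ its own list of $2u_f$ fillers. Start from the chosen sets and modify them as follows.
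\begin{enumerate}
\item \emph{Drop} each chosen set that contains a heavy test. Charge it to the first box whose group contains one of its heavy tests.
\item \emph{Add} $J_t$ for each test $t$ that lies in a dropped set. Charge it to the first box that is charged for such a set.
\item Let $\mathrm{dr}_f$ and $\mathrm{sp}_f$ count the dropped sets and the spares charged to $f$. \emph{Add} the first $\mathrm{fi}_f$ fillers of $f$, where $\mathrm{fi}_f$ is $u_f+\mathrm{dr}_f-\mathrm{sp}_f$ truncated to $[0,2u_f]$.
\end{enumerate}
If $f$ is satisfied, Lemma~\ref{lem:box}(a) gives $\mathrm{dr}_f=O(Q/B)$ and $\mathrm{sp}_f=O(\Lg Q/B)$. Both are then at most $u_f$, so no truncation occurs.

Call a function of $z$ \emph{local} if it depends on $\Lg^{O(1)}$ variables. Each rule looks only a bounded number of steps along incidences. So $\mathrm{dr}_f$, $\mathrm{sp}_f$, $\mathrm{fi}_f$ and all coordinates of $\Phi$ are local. Define
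\[
\pE h=\pE_0[h\circ\Phi].
\]
Composition with $\Phi$ multiplies degrees by at most $\Lg^{O(1)}$. By Lemma~\ref{lem:psd}, $\pE$ is a pseudo-expectation of degree $k/\Lg^C$ for large $C$.

Write $G\succeq0$ if $\pE_0[Gs^2]\ge0$ for all $s$ up to some degree $k/\Lg^{O(1)}$. Sums of local functions as in Lemma~\ref{lem:local} have this property. To verify a constraint $g\ge0$, it suffices to show $g\circ\Phi\succeq0$.

\emph{Cardinality.} For every $z$,
\[
\sum_Ix_I-k=\sum_f(\mathrm{fi}_f-u_f-\mathrm{dr}_f+\mathrm{sp}_f).
\]
The term for $f$ vanishes when $f$ is satisfied. By Lemma~\ref{lem:local}, $\pE$ satisfies $\sum_Ix_I=k$.

\emph{Covering.} If the box of $t$ is satisfied, some chosen set contains $t$. Either this set is kept or $J_t$ is added. So $\sum_{I\ni t}x_I-1\succeq0$.

\subsection{The subgraph counts}

Fix a pattern $F$ with at most $A$ vertices. For an embedding $\phi$ of $F$ into the main sets and the tests, let $g_\phi(z)$ indicate that all its sets are chosen and all its tests are light. Put $N'_F=\sum_\phi g_\phi$.

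\emph{Step 1: the repair changes the count little.} Let $Y=\sum_f(\mathrm{dr}_f+\mathrm{sp}_f+\mathrm{fi}_f)$ be the number of sets dropped or added. A kept set contains no heavy test. So an embedding counted by exactly one of $N_F\circ\Phi$ and $N'_F$ uses a dropped or an added set.

For every $z$, each test lies in $O(\Lg)$ sets of $\Phi(z)$, by Lemma~\ref{lem:typical}(c) and the dropping rule. Each light test lies in at most $\Lg$ chosen sets. Hence a given dropped or added set lies in at most $A\cdot O(\Lg)^{A-1}\le\Lg^A$ of these embeddings.

These are local inequalities, one for each embedding and one for each set, and they hold for all $z$. Summing them gives $\Lg^AY\pm(N_F\circ\Phi-N'_F)\succeq0$. Moreover $\mathrm{dr}_f+\mathrm{sp}_f+\mathrm{fi}_f\le3u_f$ when $f$ is satisfied, so $3(k-|V|)-Y\succeq0$. Therefore
\begin{equation}\label{eq:step1}
O(k\Lg^{A+3}/B)\pm(N_F\circ\Phi-N'_F)\succeq0 .
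\end{equation}

\emph{Step 2: the mean of $N'_F$.} A \emph{copy} of $F$ is a map to the main sets and the tests that preserves incidence and is injective on the neighbors of each vertex. Send each main set to its variable and each test to its box. By goodness, a copy then becomes a locally injective map into the graph of variables and boxes.

Call a copy \emph{clean} if none of its boxes is within $6A$ adjacency steps of a cycle from Lemma~\ref{lem:typical}(e). At most $\sqrt k\,\Lg^{O(1)}$ copies are not clean. For a clean copy, let $U$ be the closure of the union of the scopes of its boxes. By Lemma~\ref{lem:closure}(d), $U$ is connected and contains at most $6A$ boxes. Their incidence graph is therefore a tree. A locally injective map of a connected graph into a tree is injective. So clean copies are embeddings, and they exist only if $F$ is a tree. If $F$ has a cycle, it follows that $\pE_0N'_F\le\sqrt k\,\Lg^{O(1)}$.

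Now let $F$ be a tree. Count its copies by starting at a test-vertex and placing one item-vertex at a time, together with its other neighbors. By Lemma~\ref{lem:typical}(b), an item-vertex of degree $j$ has $(1+O(\eta))qD_j/m$ placements. Excluding the sets already used at the current test costs only a relative error $O(1/q)$. The number of copies is thus
\[
(1+O(\eta))\,q^a\,m\prod_i\frac{D_{\deg i}}m=O(q^ak\Lg^A).
\]

For a clean copy $\phi$ we compute $\pE_0g_\phi=\ex_Ug_\phi$. The boxes of $U$ that $\phi$ does not use can be integrated out from the leaves inward, since single variables are uniform under each box. The remaining boxes share only the $a$ variables of $\phi$. Once these are fixed, the average factors over the boxes. Lemma~\ref{lem:box}(b) gives
\[
\pE_0g_\phi=q^{-a}\prod_u\Big(\frac{M_{\deg u}}{\mu^{\deg u}}+O(\eta\Lg^{\deg u})\Big)=q^{-a}\Big(\prod_u\frac{M_{\deg u}}{\mu^{\deg u}}+O(\eta\Lg^A)\Big).
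\]
Since $\eta\le\Lg^{-3A-3}$, we conclude that for every pattern
\begin{equation}\label{eq:step2}
\pE_0N'_F=\Theta_F+O(k\Lg^{-A-3}).
\end{equation}

\emph{Step 3: concentration.} Each $g_\phi$ depends only on the scopes of a connected family of at most $A$ boxes, and each box occurs in at most $\Lg^{O(1)}$ embeddings. By Lemma~\ref{lem:conc},
\[
k\Lg^{-A-1}\pm(N'_F-\pE_0N'_F)\succeq0 .
\]
Combining this with \eqref{eq:step1} and \eqref{eq:step2} gives $k\Lg^{-A}\pm(N_F\circ\Phi-\Theta_F)\succeq0$ for large $p$. There are finitely many patterns, so one constant $C$ serves for all of them. \qed

\section{Proofs omitted from Appendices \ref{app:main} and \ref{app:cover}}\label{app:omitted}

\subsection{Proof of Lemma \ref{lem:truth}}

The estimates for $\overline N_F$ follow from its definition, as $e=a+b-1$ for a tree and $e\ge a+b$ otherwise. In particular, every fixed pattern has expected count at most $k\Lg^{O(1)}$. Two embeddings give dependent events only if they share an edge, and then their union is again a pattern of bounded size. So $\mathrm{Var}\,N_F(\theta^*)\le k\Lg^{O(1)}$, and Chebyshev's inequality applies. It also applies to $m\sim\mathrm{Bin}(n,\beta)$.

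A test contains $j$ or more defective items with probability at most $\nu^j/j!$, which is $p^{-\omega(1)}$ for $j>\Lg$. The degrees are $\mathrm{Bin}(n,\nu/k)$ with mean $\Theta(\Lg)$. Union bounds give the remaining claims. \qed

\subsection{Proof of Lemma \ref{lem:decoy}}

The non-defective items are independent of each other and of the conditioning. Each is a decoy of degree $d$ with probability
\[
\binom md\Big(\frac\nu k\Big)^d\Big(1-\frac\nu k\Big)^{n-d}=\exp\Big(d\ln\frac{\ee\beta\Delta}d-\Delta+o(\Lg)\Big)=(p/k)^{-\rho(y)/R+o(1)} .
\]
Here we used $\Delta=(1+o(1))\,\nu\ln(p/k)/(R\ln2)$. All $d$-sets of positive tests are equally likely. \qed

\subsection{Proof of Lemma \ref{lem:typical}}

List the elements of each random set in uniformly random order. Given any other entries, an entry falls in a given group with probability at most $2Q/m$.

(a) An index $v$ fails to be good with probability at most $(qd_v)^2\cdot2Q/m\le\Lg^{O(1)}/k$. Apply Markov's inequality.

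(b) The sum has one independent term for each $v\le k_1$. The term equals $(d_v-1)_{j-1}=\Theta(\Lg^{j-1})$ if $v$ is good and one of its sets contains $t$, and it is zero otherwise. That event has probability $(qd_v/m)(1-\Lg^{O(1)}/k)$. So the mean is $(1-O(\Lg^3/B))\,qD_j/m=\Theta(q\Lg^{j-1})$. By the Chernoff bound, the relative deviation exceeds $\Lg/\sqrt q$ with probability $\ee^{-\Omega(\Lg^2)}$. Both $\Lg^3/B$ and $\Lg/\sqrt q$ are $o(\eta)$. Take a union bound, and use \eqref{eq:hyp} for the claim about $r_t$.

(c) Take $\lceil3m\Lg\rceil$ further sets of size $d_1$, and let $J_t$ be the first of them whose first entry is $t$. All $J_t$ exist with probability at least $1-mp^{-3}$. Take $k$ more sets as fillers. Given the first entries, the number of reserve sets containing a test is one plus a sum of independent indicators with mean $O(\Lg)$. Apply the Chernoff bound and a union bound.

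(d) A variable lies in $j$ given scopes with probability at most $(2qd_vQ/m)^j\le(W/k)^j$, for some $W$ with $\Lg\le W\le\Lg^{O(1)}$. Different variables are independent, and there are at most $k$ boxes.

Suppose that $\ell$ boxes violate \eqref{eq:sparse}, and put $u=\lfloor5\ell/4\rfloor+1$. Delete variables of degree one from their incidence graph, and delete further edges one at a time as needed. This produces a graph on the $\ell$ boxes with $i$ variables, all of degree at least two, and exactly $j=i+u$ edges. Then $i\le u\le3\ell$ and $\ell\le j\le2u\le5\ell$. Since $i\le j$ and $\ell\le j$,
\[
\binom ki\binom{\ell i}j\le\Big(\frac{\ee k}i\Big)^i\Big(\frac{\ee\ell i}j\Big)^j\le\ee^{2j}\Big(\frac k\ell\Big)^i\ell^j .
\]
The expected number of such graphs is therefore at most
\[
\sum_{i\le u}\Big(\frac{\ee k}\ell\Big)^\ell(\ee^2W)^{i+u}\Big(\frac\ell k\Big)^u\le3\ell\Big[\ee\,(\ee^2W)^5\Big(\frac\ell k\Big)^{1/4}\Big]^\ell .
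\]
For $\ell\le\kappa:=\lfloor k/W^{24}\rfloor$ the bracket is $O(1/W)$, so the sum over these $\ell$ tends to zero.

(e) The expected number of cycles through $\ell$ boxes is at most $k^{2\ell}(W/k)^{2\ell}=W^{2\ell}$. Apply Markov's inequality. \qed

\end{document}
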